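\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\uR}{\underline{\mathbf{R}}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\MM}[1]{M_{\langle 2,2,#1\rangle}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{The border rank of $2\times 2$ by $2\times n$ matrix multiplication}
\author{Claude}
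\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the tensor $\MM n$, which multiplies a $2\times2$ matrix by a $2\times n$ matrix, has border rank at most $3n+1$ for every $n$. This confirms an expectation of Landsberg and Ryder and improves Smirnov's bound $3n+\lceil n/7\rceil$.

In the opposite direction, we prove that the border rank equals $3n+1$ for all odd $n$ and for $n=2,4$, as conjectured by Conner, Harper and Landsberg. This gives the first infinite family of nontrivial matrix multiplication tensors whose border rank is known. For even $n\geq6$ the border rank is $3n$ or $3n+1$, and we do not decide which.

The lower bounds come from propagating the determinant and the cokernel of a Koszul flattening under Kronecker products.
\end{abstract}
\maketitle

\section{Introduction}

The border rank of a matrix multiplication tensor is the number of multiplications needed to compute the product to arbitrary precision. It controls the exponent of matrix multiplication \cite{Bini}, which is now known to be at most $9/4$ \cite{OpenAI}. Exact values are much scarcer than asymptotic estimates. Apart from the trivial cases, in which one of the three sizes is $1$, we know of only three in the literature:
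\[
\uR(\MM2)=7,\qquad \uR(\MM3)=10,\qquad \uR(M_{\langle2,3,3\rangle})=14,
\]
see \cite{Lan06,CHL}.

This paper concerns the family $\MM n$, in which approximate algorithms for matrix multiplication were first found \cite{BCRL}. The known bounds are
\begin{equation}\label{known}
3n\leq \uR(\MM n)\leq 3n+\lceil n/7\rceil .
\end{equation}
We reduce the gap to at most one for all $n$, and we close it for infinitely many $n$.

\subsection{Definitions}
Let $A,B,C$ be complex vector spaces. We abbreviate $a\ot b\ot c$ to $abc$. The \emph{rank} of $T\in A\ot B\ot C$ is the least number of such terms with sum $T$. The \emph{border rank} $\uR(T)$ is the least $r$ such that $T$ is a limit of tensors of rank at most $r$. We say that $T$ \emph{degenerates} to $T'$ if $T'$ lies in the closure of the $GL(A)\times GL(B)\times GL(C)$-orbit of $T$. In that case $\uR(T')\leq\uR(T)$. The Kronecker product of tensors is denoted $\boxtimes$.

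Throughout, $A$ has basis $a_{11},a_{12},a_{21},a_{22}$, and the vectors $b_{jk}$ and $c_{ik}$ are bases of $B$ and $C$. Then
\[
\MM n=\sum_{k=1}^n\ \sum_{i,j=1}^2 a_{ij}\,b_{jk}\,c_{ik}=\MM1\boxtimes M_{\langle1,1,n\rangle}.
\]
The inner sum is the $k$-th \emph{block}. Deleting half of the last block gives the Bini--Capovani--Lotti--Romani--Smirnov tensor of \cite{LR},
\[
T_{BCLRS,m}=\MM{m-1}+a_{11}b_{1m}c_{1m}+a_{21}b_{1m}c_{2m}.
\]
We write $q$ for the determinant, a quadratic form on $A$, and $Q\simeq\PP^1\times\PP^1$ for the quadric that it defines in $\PP A=\PP^3$.

\subsection{Koszul flattenings of Kronecker products and their limits}
Conner, Gesmundo, Landsberg and Ventura \cite{CGLV} bound the border rank of Kronecker powers by means of Koszul flattenings. They use the following observation \cite[Prop.~3.2]{CGLV}. After a suitable restriction, a Koszul flattening of $T_1\boxtimes T_2$ is the Kronecker product of a Koszul flattening of $T_1$ with an invertible matrix. Its rank is therefore multiplicative.

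For $\MM1\boxtimes M_{\langle1,1,n\rangle}$ this gives the lower bound in \eqref{known}. The flattening then has full rank, so its rank can give nothing more. However, the flattening depends on the choice of a three-dimensional quotient of $A$, that is, on a point of $\PP^3$. Its determinant is thus a form on $\PP^3$, and its cokernel is a sheaf on $\PP^3$. Both propagate under the Kronecker product just as the rank does. We show that a decomposition with $3n$ terms imposes strong conditions on them.

\subsection{Main results}
Landsberg and Ryder \cite[\S3]{LR} expected the algorithms known for small $n$ to extend to all $n$, and so to give the upper bound $3n+1$. Conner, Harper and Landsberg \cite[\S1.1]{CHL} expected that $\uR(\MM n)=3n+1$ for all $n$. We show:

\begin{theorem}\label{upper}
For every $n\geq1$, $\uR(\MM n)\leq 3n+1$. In particular, $\uR(\MM n)/n$ tends to $3$.
\end{theorem}

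This improves \eqref{known} for every $n\geq8$.

\begin{theorem}\label{exact}
If $n$ is odd, or if $n\in\{2,4\}$, then $\uR(\MM n)=3n+1$.
\end{theorem}

Theorem \ref{exact} is new for $n=4$ and for every odd $n\geq5$. For $n=2,3$ it gives new proofs of results of \cite{Lan06,CHL}. It falls short of the full conjecture: for even $n\geq6$ we obtain only $\uR(\MM n)\in\{3n,3n+1\}$.

The same arguments confirm, for odd $m$, the bound $\uR(T_{BCLRS,m})\le 3m-1$ proposed in \cite[\S3]{LR}, and show that it is sharp.

\begin{corollary}\label{bclrs}
For every odd $m$, $\uR(T_{BCLRS,m})=3m-1$.
\end{corollary}

The lower bounds are proved in Section \ref{sec:lower} and the upper bounds in Section \ref{sec:upper}. The two sections are independent of each other, and no proof uses a computer.

\subsection{Brief history of the bounds}
Strassen's algorithm \cite{Str69} multiplies $2\times2$ matrices with seven products. Bini, Capovani, Romani and Lotti \cite{BCRL} found a border rank five decomposition of $T_{BCLRS,2}$ and joined two copies to get $\uR(\MM3)\leq10$. Numerical searches by Alekseev and Smirnov \cite{AS} and by Smirnov \cite{Smi} gave $\uR(T_{BCLRS,m})\leq3m-1$ for $m=3,4$. This yields $3n+1$ for $n\leq7$, and hence the upper bound in \eqref{known}. The geometry of these algorithms is studied in \cite{LR}.

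The lower bound $3n$ follows from Strassen's equations \cite{Str83}. It was raised by one for $n=2$ by Landsberg \cite{Lan06}, and for $n=3$ by Conner, Harper and Landsberg \cite{CHL}, who used border apolarity.

The corresponding question for rank was settled recently. Shitov \cite{Shitov} (see also \cite{Yang}) showed that the Hopcroft--Kerr bound $\lceil 7n/2\rceil$ \cite{HK} is optimal. By Theorem \ref{upper}, the ratio of rank to border rank of $\MM n$ therefore tends to $7/6$.

\section{Preliminary results}

The first two lemmas are needed for the upper bounds. The invariant of \S\ref{sec:tau} is needed only for the lower bounds with $n=2,4$.

\subsection{Pencils}
The next lemma is a special case of the classical theory of matrix pencils.

\begin{lemma}\label{pencil}
Let $L\subset A$ have dimension two, and let $b\in B$ and $c\in C$. Every tensor in $L\ot b\ot C+L\ot B\ot c$ has border rank at most $3$.
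\end{lemma}

\begin{proof}
Let $x,y$ be a basis of $L$. The tensor has the form $xbc'+ybc''+xb'c+yb''c$, so it lies in a copy of $\CC^2\ot\CC^3\ot\CC^3$. A general pair of $3\times3$ matrices can be diagonalized simultaneously by row and column operations. Hence tensors of rank at most $3$ are dense in this space.
\end{proof}

\subsection{Twisting one block}
It is convenient to replace the last block of $\MM n$ by
\[
J=a_{11}(b_{1n}-b_{2n})c_{1n}+a_{22}(b_{1n}+b_{2n})c_{2n}+a_{12}b_{2n}c_{1n}-a_{21}b_{2n}c_{2n}.
\]
In $J$, the vectors $a_{12}$ and $a_{21}$ multiply the same element of $B$. Set
\[
T'_n=\MM{n-1}+J,\qquad
T''_n=T'_n+a_{12}b_{1,n+1}c_{1,n+1}+a_{21}b_{1,n+1}c_{2,n+1}.
\]

\begin{lemma}\label{twist}
The tensor $T'_n$ degenerates to $\MM n$, and $T''_n$ degenerates to $T_{BCLRS,n+1}$.
\end{lemma}

\begin{proof}
For $\delta\neq0$, apply the invertible substitution
\[
a_{i2}\mapsto a_{i1}+\delta a_{i2},\qquad
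b_{1k}\mapsto b_{1k}-\delta^{-1}b_{2k}\quad(k<n),\qquad
b_{2k}\mapsto\delta^{-1}b_{2k}\quad(k\leq n),
\]
which fixes the other basis vectors. It preserves each of the first $n-1$ blocks. It sends $J$ to
\[
(a_{11}b_{1n}+a_{12}b_{2n})c_{1n}+(a_{21}b_{1n}+a_{22}b_{2n})c_{2n}+\delta\,a_{22}b_{1n}c_{2n}.
\]
It sends $T''_n-T'_n$ to $(a_{11}+\delta a_{12})b_{1,n+1}c_{1,n+1}+a_{21}b_{1,n+1}c_{2,n+1}$. Now let $\delta\to0$.
\end{proof}

\subsection{An invariant of sheaves near the quadric}\label{sec:tau}
All sheaves are coherent. For a sheaf $\cF$ on $Q$, set
\[
\tau(\cF)=\chi(\cF(-1,0))-\chi(\cF(0,-1)).
\]
This function is additive on exact sequences and vanishes on sheaves with finite support. One has $\tau(\cO_Q(i,j))=i-j$. Since line bundles generate the Grothendieck group of $Q$, it follows that $\tau(\cF)=i-j$ whenever $c_1(\cF)=(i,j)$, and that $\tau$ is unchanged by twisting with $\cO_Q(1,1)$.

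A sheaf on $\PP^3$ whose support lies in $Q$ has a finite filtration whose quotients are sheaves on $Q$. By d\'evissage, $\tau$ extends to an additive function on all such sheaves.

Let $R=\CC[[t]]$ and $K=\CC((t))$. A \emph{model} of a sheaf $\cF$ on $\PP^3_K$ is a sheaf $\cF_R$ on $\PP^3_R$ that has no $t$-torsion and has generic fibre $\cF$. Models exist, and the special fibre $\cF_0=\cF_R/t\cF_R$ has the same Hilbert polynomial as $\cF$.

We say that $\cF$ is \emph{near $Q$} if its support lies in a surface $\{f=0\}$, where $f$ is a form over $R$ whose reduction modulo $t$ is a nonzero multiple of a power of $q$. In that case $\cF_0$ is supported in $Q$, and we set $\tau(\cF)=\tau(\cF_0)$. The following is the usual specialization argument for Grothendieck groups.

\begin{lemma}\label{tau}
For sheaves near $Q$, the number $\tau(\cF)$ does not depend on the model. It is additive on exact sequences, vanishes on sheaves with finite support, and is unchanged by twisting with $\cO(1)$.
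\end{lemma}

\begin{proof}
Regard two models $\cF_R,\cF'_R$ as subsheaves of $\cF$. After multiplying one of them by a power of $t$, we have $t^N\cF_R\subset\cF'_R\subset\cF_R$ for some $N$. Using the intermediate models $\cF'_R+t^i\cF_R$, we reduce to $N=1$. Then both special fibres are extensions of the two sheaves $\cF_R/\cF'_R$ and $\cF'_R/t\cF_R$, in opposite orders. So they have the same $\tau$.

For a subsheaf $\cF'\subset\cF$, the intersection $\cF'\cap\cF_R$ is a model of $\cF'$ and $\cF_R/(\cF'\cap\cF_R)$ is a model of $\cF/\cF'$. The exact sequence formed by the three models stays exact modulo $t$, which gives additivity. The last two statements follow from the corresponding statements on $Q$.
\end{proof}

We will also use Langton's theorem \cite{Langton} in the following form \cite[Thm.~2.B.1]{HL}: \emph{a Gieseker semistable sheaf on $\PP^3_K$ has a model whose special fibre is Gieseker semistable.} Here semistable sheaves are pure by definition.

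\section{Koszul flattenings and lower bounds for $\MM n$}\label{sec:lower}

In this section $\dim B=\dim C=2n$. Let $\cA=(A\ot\cO)/\cO(-1)$ be the quotient bundle on $\PP^3$. It has rank three, and its fibre at $[p]$ is $A/\langle p\rangle$. A tensor $T=\sum_\ell\alpha_\ell\beta_\ell\gamma_\ell$ defines a map of vector bundles
\[
\kappa_T:\cA\ot B^*\longrightarrow\Lambda^2\cA\ot C,\qquad
v\ot\beta\longmapsto\sum_\ell\beta(\beta_\ell)\,(\alpha_\ell\wedge v)\ot\gamma_\ell .
\]
Its fibre at $[p]$ is the first Koszul flattening \cite{Ott,LO} of the image of $T$ in $(A/\langle p\rangle)\ot B\ot C$. Each term $\alpha_\ell\beta_\ell\gamma_\ell$ contributes at most $2$ to the rank of this flattening.

Both bundles have rank $6n$, and their determinants are $\cO(2n)$ and $\cO(4n)$. Hence $\Delta_T=\det\kappa_T$ is a form of degree $2n$ on $A$, whose coefficients are polynomials in $T$. If $\Delta_T\neq0$, then $\uR(T)\geq3n$. The maps $\kappa_T$ and the forms $\Delta_T$ are defined in the same way over $R$ and $K$.

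We recall two standard facts about an injective map between vector bundles of equal rank. Its cokernel is Cohen--Macaulay and is annihilated by the determinant. The order of the determinant along an irreducible surface equals the length of the cokernel at the generic point of that surface.

\subsection{Propagation of the determinant under Kronecker products}

\begin{proposition}\label{propagate}
Let $T=\MM n$. Then $\Delta_T$ is a nonzero multiple of $q^n$. After possibly exchanging the two factors of $Q$, one has $\coker\kappa_T\simeq\cO_Q(3,0)^{\oplus n}$.
\end{proposition}

\begin{proof}
As in \cite[Prop.~3.2]{CGLV}, $\kappa_T$ is the Kronecker product of $\kappa_{\MM1}$ with the $n\times n$ identity matrix. So we may assume $n=1$.

Modulo $p=a_{11}-a_{22}$, the three slices of $T$ are the identity and the two off-diagonal matrix units $E_{12},E_{21}$. For slices $\mathrm{Id},X,Y$, the determinant of the Koszul flattening is $\pm\det(XY-YX)$; see \cite{Str83,Ott}. Here this equals $\pm1$, so $\Delta_T\neq0$. The zero set of the quadratic form $\Delta_T$ is stable under $GL_2\times GL_2$, and the only stable surface is $Q$. Thus $\Delta_T$ is a multiple of $q$.

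It follows that $\coker\kappa_T$ is a Cohen--Macaulay sheaf of rank one on the smooth surface $Q$. It is therefore a line bundle $\cO_Q(i,j)$. From the definition of $\cA$ and the exact sequence
\[
0\to\cA(-1)\to\Lambda^2A\ot\cO\to\Lambda^2\cA\to0
\]
we get $\chi(\cA)=4$, $\chi(\Lambda^2\cA)=6$ and $\chi(\cA(-1))=\chi(\Lambda^2\cA(-1))=0$. Hence $(i+1)(j+1)=2(6-4)$ and $ij=0$, so $\{i,j\}=\{3,0\}$.
\end{proof}

\subsection{The Koszul flattening of a tensor of rank $3n$}
Call a sheaf \emph{linear of size $n$} if it is the cokernel of an injective map $\cO(-1)^{\oplus n}\to\cO^{\oplus n}$. Such a map is an $n\times n$ matrix of linear forms with nonzero determinant. These are the sheaves that arise from determinantal representations of surfaces; see \cite{Beauville}.

\begin{proposition}\label{factor}
Let $T$ be a tensor of rank $3n$ over $\CC$ or over $K$, and suppose that $\Delta_T\neq0$. Then there are an exact sequence
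\[
0\to\cS\to\coker\kappa_T\to\cU'\to0
\]
and a map $\cU'\to\cU$ that is an isomorphism outside a finite set, where $\cS$ and $\cU(-2)$ are linear of size $n$. In particular, $\Delta_T$ is a product of two forms of degree $n$, which define the supports of $\cS$ and $\cU$.
\end{proposition}

\begin{proof}
Write $T=\sum_{\ell=1}^{3n}\alpha_\ell\beta_\ell\gamma_\ell$. Let $\cN_\ell$ be the quotient of $\cA$ by the section $\alpha_\ell$, so that
\[
0\to\cO(-1)\to(A/\langle\alpha_\ell\rangle)\ot\cO\to\cN_\ell\to0
\]
is exact. The sheaf $\cN_\ell$ has projective dimension one, and it is locally free of rank two outside the point $[\alpha_\ell]$. So it is torsion-free. Put $\cN=\bigoplus_\ell\cN_\ell$ and define
\begin{align*}
H_B&:\cA\ot B^*\to\cN,& v\ot\beta&\mapsto(\beta(\beta_\ell)\,v)_\ell,\\
G&:\cN\to\Lambda^2\cA\ot C,& (v_\ell)_\ell&\mapsto\textstyle\sum_\ell(\alpha_\ell\wedge v_\ell)\ot\gamma_\ell .
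\end{align*}
Then $\kappa_T=G\circ H_B$. The three sheaves are torsion-free of rank $6n$, and $\kappa_T$ is generically invertible. Hence $H_B$ and $G$ are injective, and we obtain the exact sequence of the statement with $\cS=\coker H_B$ and $\cU'=\coker G$.

To identify $\cS$, consider the commutative diagram with exact rows
\[
\begin{CD}
0@>>>B^*\ot\cO(-1)@>>>A\ot B^*\ot\cO@>>>\cA\ot B^*@>>>0\\
@.@VVV@VVV@VV{H_B}V\\
0@>>>\cO(-1)^{\oplus3n}@>>>\bigoplus_\ell(A/\langle\alpha_\ell\rangle)\ot\cO@>>>\cN@>>>0.
\end{CD}
\]
The first two vertical maps are constant matrices. The middle one is the map induced by $H_B$ on global sections, so it is injective. Hence the left one is injective too. Their cokernels have ranks $3n-2n=n$ and $9n-8n=n$. By the snake lemma, $\cS$ is linear of size $n$.

To treat $\cU'$, define $H_C:\cA\ot C^*\to\cN$ in the same way as $H_B$. Since $\Lambda^3\cA\simeq\cO(1)$, we have $\Lambda^2\cA\simeq\cA^\vee(1)$. The pairings $(v,w)\mapsto\alpha_\ell\wedge v\wedge w$ define a map $\iota:\cN\to\cN^\vee(1)$, which is an isomorphism outside the points $[\alpha_\ell]$. Comparing the formulas gives
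\[
G=H_C^\vee(1)\circ\iota .
\]
Thus $H_C$ is generically invertible, and hence injective. By the previous paragraph, $\coker H_C$ is linear of size $n$.

Set $\cU=\mathcal{E}xt^1(\coker H_C,\cO(1))$. This is the cokernel of the transposed matrix $\cO(1)^{\oplus n}\to\cO(2)^{\oplus n}$, so $\cU(-2)$ is linear of size $n$. Dualizing $H_C$ gives the exact sequence
\[
0\to\cN^\vee(1)\to\Lambda^2\cA\ot C\to\cU\to\mathcal{E}xt^1(\cN,\cO(1)).
\]
Its last term is supported at the points $[\alpha_\ell]$. The induced map $\cU'\to\cU$ is therefore an isomorphism outside these points.

Finally, comparing lengths along each irreducible surface shows that $\Delta_T$ is, up to a scalar, the product of the determinants of the two $n\times n$ matrices.
\end{proof}

\subsection{A lower bound for odd $n$}

\begin{theorem}\label{odd}
If $n$ is odd, then $\uR(\MM n)\geq3n+1$.
\end{theorem}

\begin{proof}
Suppose that $\MM n$ is the limit of tensors $T_i$ of rank at most $3n$. By Proposition \ref{propagate}, the forms $\Delta_{T_i}$ converge to a nonzero multiple of $q^n$. For large $i$ they are nonzero, so $T_i$ has rank exactly $3n$. By Proposition \ref{factor}, $\Delta_{T_i}$ is then a product of two forms of degree $n$.

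Such products form a closed subset of $\PP(S^{2n}A^*)$, namely the image of $\PP(S^nA^*)\times\PP(S^nA^*)$. Hence $q^n$ has a factor of degree $n$. Since $q$ is irreducible of degree two, $n$ is even.
\end{proof}

\subsection{A lower bound for $n=2$ and $n=4$}
For even $n$ the determinant gives no contradiction, so we turn to the cokernel.

\begin{lemma}\label{small}
Let $n\in\{2,4\}$, and let $\cS$ be a sheaf on $\PP^3_K$ that is near $Q$ and linear of size $n$. Then $|\tau(\cS)|\leq n$.
\end{lemma}

\begin{proof}
Project to $\PP^2_K$ from a point outside the support of $\cS$. The matrix defining $\cS$ is invertible at that point, so the direct image of $\cS$ is $\cO^{\oplus n}$. Direct image under a finite linear projection is exact and preserves Hilbert polynomials. Since $\cO^{\oplus n}$ is semistable, so is $\cS$.

By Langton's theorem, $\cS$ has a model with semistable special fibre $\cF$. We have $\tau(\cS)=\tau(\cF)$. The sheaf $\cF$ is pure and supported in $Q$. With $h=n/2$, its Hilbert polynomial is given by
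\begin{equation}\label{hilb}
\chi(\cF(s-1))=h(s^2+s).
\end{equation}
In particular, $\cF$ has length $h$ at the generic point of $Q$. We measure slopes on $Q$ so that $\cO_Q(i,j)$ has slope $i+j$.

\emph{Case 1: $q\cF=0$.} Then $\cF$ is a torsion-free sheaf of rank $h$ on $Q$. Write $c_1(\cF)=(i,j)$. By Riemann--Roch,
\[
\chi(\cF(s-1,s'-1))=hss'+is'+js+\chi(\cF(-1,-1)).
\]
Comparison with \eqref{hilb} gives $i+j=h$ and $\chi(\cF(-1,-1))=0$. So $\cF$ has slope $1$, and $\chi(\cF(-2,-1))=-j$.

By semistability, $\Hom(\cO_Q(2,1),\cF)=0$ and $\Hom(\cF,\cO_Q(0,-1))=0$. The first space is $H^0(\cF(-2,-1))$, and the second is dual to $H^2(\cF(-2,-1))$. Hence $j\geq0$, and by symmetry $i\geq0$. Therefore $|\tau(\cF)|=|i-j|\leq h$.

\emph{Case 2: $q\cF\neq0$.} By purity, $h=2$ and $q^2\cF=0$. Let $\cF_1\subset\cF$ be the kernel of multiplication by $q$, and let $\cF_2=\cF/\cF_1$. Multiplication by $q$ embeds $\cF_2$ in $\cF_1(2,2)$. Both sheaves are torsion-free of rank one on $Q$, so $\cF_k=\mathcal I_{Z_k}(i_k,j_k)$ for finite subschemes $Z_k$. Put $e_k=i_k+j_k$ and $d_k=i_k-j_k$. Then \eqref{hilb} gives
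\[
e_1+e_2=2,\qquad i_1j_1+i_2j_2=\deg Z_1+\deg Z_2\geq0 .
\]
Semistability gives $e_1\leq1$, and the embedding gives $e_2\leq e_1+4$. Thus $-1\leq e_1\leq1$, and so $e_1^2+e_2^2\leq10$. Since $4i_kj_k=e_k^2-d_k^2$, we get $d_1^2+d_2^2\leq10$. Therefore $|\tau(\cF)|=|d_1+d_2|\leq\sqrt{20}<5$.
\end{proof}

\begin{theorem}\label{twofour}
If $n\in\{2,4\}$, then $\uR(\MM n)\geq3n+1$.
\end{theorem}

\begin{proof}
Suppose that $\uR(\MM n)\leq3n$. The topological and algebraic definitions of border rank agree \cite[Ch.~20]{BCS}. So there is a tensor $T$ over $R$ that reduces to $\MM n$ modulo $t$ and has rank at most $3n$ over $K$.

By Proposition \ref{propagate}, $\Delta_T$ reduces to a nonzero multiple of $q^n$. Hence $T$ has rank exactly $3n$ over $K$, and all the sheaves in Proposition \ref{factor} are near $Q$. The map $\kappa_T$ is injective modulo $t$, so its cokernel over $R$ has no $t$-torsion. This cokernel is therefore a model, and its special fibre is $\cO_Q(3,0)^{\oplus n}$. By Lemma \ref{tau} and Proposition \ref{factor},
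\[
3n=\tau(\coker\kappa_T)=\tau(\cS)+\tau(\cU(-2)).
\]
By Lemma \ref{small}, the right side is at most $2n$. This is a contradiction.
\end{proof}

\section{Upper bounds for $\MM n$ and $T_{BCLRS,m}$}\label{sec:upper}

For $b\in B$ and $\eta\in A\ot C$, let $b\cdot\eta\in A\ot B\ot C$ be the tensor obtained by inserting $b$ as the middle factor. For a subspace $Z\subset A\ot C$, let $B\cdot Z$ be the span of all $b\cdot\eta$ with $b\in B$ and $\eta\in Z$. Fix an integer $u\geq1$ and a complex number $\eps\neq0$.

\subsection{A family of lines in a plane}

\begin{lemma}\label{lines}
Let $x,y,z\in A$ be linearly independent, and let $d_1,\dots,d_u$ be a basis of a subspace $D\subset C$. There is a subspace $Y\subset\langle y,z\rangle\ot D$ with the following properties.
\begin{enumerate}
\item $z\ot d_j+\eps\,y\ot d_{j+1}\in Y$ for $1\leq j<u$.
\item $Y+y\ot D=Y+z\ot D=\langle y,z\rangle\ot D$.
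\item For all $b_k\in B$, all $c_k,c'_k\in C$ and all $\Psi\in B\cdot(Y+x\ot D)$, the tensor
\[
\sum_{k=1}^u\bigl(x\,b_k\,c_k+(y+k\eps z)\,b_k\,c'_k\bigr)+\Psi
\]
has border rank at most $3u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $\rho_k=(k\eps^2)^{-1}$, for $1\leq k\leq u$, are distinct and nonzero. By Vandermonde's determinant, there is a basis $\gamma_1,\dots,\gamma_u$ of $D$ with $d_j=\sum_k\rho_k^j\gamma_k$ for all $j$. Let $Y$ be the span of the $u$ elements $(y+k\eps z)\ot\gamma_k$.

Since $k\eps^2\rho_k=1$, we have for $j<u$
\[
\sum_k\eps\rho_k^{j+1}\,(y+k\eps z)\ot\gamma_k=\eps\,y\ot d_{j+1}+z\ot d_j .
\]
This proves (1). Property (2) holds because $y+k\eps z$ is proportional to neither $y$ nor $z$.

For (3), put $L_k=\langle x,y+k\eps z\rangle$. Then $Y+x\ot D=\bigoplus_kL_k\ot\gamma_k$. So $\Psi=\sum_k\Psi_k$ with $\Psi_k\in L_k\ot B\ot\gamma_k$. By Lemma \ref{pencil}, each of the $u$ tensors $x\,b_kc_k+(y+k\eps z)\,b_kc'_k+\Psi_k$ has border rank at most $3$.
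\end{proof}

\subsection{An even number of blocks}

\begin{theorem}\label{even}
For every $u\geq1$, $\uR(\MM{2u})\leq6u+1$.
\end{theorem}

\begin{proof}
Rename the variables of the last $u$ blocks by setting $e_{jk}=b_{j,u+k}$ and $d_{ik}=c_{i,u+k}$ for $1\leq k\leq u$. Let $D_i=\langle d_{i1},\dots,d_{iu}\rangle$ and $D=D_1\oplus D_2$. Apply Lemma \ref{lines} twice, to
\[
(x,y,z)=(a_{11},a_{21},a_{12})\ \text{ with }D_1,\qquad
(x,y,z)=(a_{22},a_{12},a_{21})\ \text{ with }D_2 .
\]
Call the resulting subspaces $Y_1$ and $Y_2$. Put
\[
Y=Y_1+Y_2,\qquad Z=Y+a_{11}\ot D_1+a_{22}\ot D_2 .
\]
In both applications $\langle y,z\rangle=\langle a_{12},a_{21}\rangle$. So property (2) gives
\begin{equation}\label{complement}
Y+a_{12}\ot D=Y+a_{21}\ot D=\langle a_{12},a_{21}\rangle\ot D .
\end{equation}

The first $u$ blocks are approximated by
\[
\Phi=\sum_{k=1}^u\bigl(a_{11}b_{1k}c_{1k}+(a_{21}+k\eps a_{12})b_{1k}c_{2k}\bigr)
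+\sum_{k=1}^u\bigl(a_{22}b_{2k}c_{2k}+(a_{12}+k\eps a_{21})b_{2k}c_{1k}\bigr).
\]
Property (3), applied to each of the two sums, gives
\begin{equation}\label{sixu}
\uR(\Phi+\Psi)\leq6u\qquad\text{for every }\Psi\in B\cdot Z .
\end{equation}

For the remaining blocks, define
\begin{align*}
\Psi_0={}&\sum_{k<u}e_{1k}\cdot\bigl(a_{11}\ot d_{1k}+a_{21}\ot d_{2k}+\eps\,a_{12}\ot d_{2,k+1}\bigr)\\
&+\sum_{k<u}e_{2k}\cdot\bigl(a_{22}\ot d_{2k}+a_{12}\ot d_{1k}+\eps\,a_{21}\ot d_{1,k+1}\bigr)\\
&+a_{11}(e_{1u}-e_{2u})d_{1u}+a_{22}(e_{1u}+e_{2u})d_{2u}.
\end{align*}
By property (1), $\Psi_0\in B\cdot Z$. Put $\xi=a_{12}\ot d_{1u}-a_{21}\ot d_{2u}$. Comparison with the definition of $T'_{2u}$ shows that
\begin{equation}\label{approx}
\Phi+\Psi_0+e_{2u}\cdot\xi=T'_{2u}+\eps E,
\end{equation}
where $E$ does not depend on $\eps$.

By \eqref{complement}, we can write
\begin{equation}\label{xi}
\xi=\eta+a_{12}\ot\gamma\qquad\text{with }\eta\in Y,\ \gamma\in D .
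\end{equation}
The left side of \eqref{approx} is then the sum of $\Phi+(\Psi_0+e_{2u}\cdot\eta)$ and the single term $a_{12}\,e_{2u}\,\gamma$. By \eqref{sixu}, its border rank is at most $6u+1$. This holds for every $\eps\neq0$, so $\uR(T'_{2u})\leq6u+1$. Lemma \ref{twist} completes the proof.
\end{proof}

\subsection{An odd number of blocks}
The extra term in the preceding proof can be absorbed by half of a further block.

\begin{theorem}\label{half}
For every $u\geq0$, $\uR(T_{BCLRS,2u+1})\leq6u+2$.
\end{theorem}

\begin{proof}
For $u=0$ the tensor has two terms. Let $u\geq1$, and keep the notation of the proof of Theorem \ref{even}. Abbreviate $b=b_{1,2u+1}$, $c=c_{1,2u+1}$ and $c'=c_{2,2u+1}$, so that
\[
T''_{2u}=T'_{2u}+a_{12}\,b\,c+a_{21}\,b\,c'.
\]
By \eqref{complement}, there is $\gamma'\in D$ such that $\eta'=a_{12}\ot\gamma+a_{21}\ot\gamma'$ lies in $Y$. The tensor
\[
\Theta=a_{12}\,(b+\eps e_{2u})\,(c+\eps^{-1}\gamma)+a_{21}\,b\,(c'+\eps^{-1}\gamma')
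\]
has rank at most two. Expanding it gives
\[
\Theta=a_{12}\,b\,c+a_{21}\,b\,c'+a_{12}\,e_{2u}\,\gamma+\eps^{-1}\,b\cdot\eta'+\eps\,a_{12}\,e_{2u}\,c .
\]
Together with \eqref{approx} and \eqref{xi}, this yields
\[
\Phi+\bigl(\Psi_0+e_{2u}\cdot\eta-\eps^{-1}\,b\cdot\eta'\bigr)+\Theta
=T''_{2u}+\eps\,(E+a_{12}\,e_{2u}\,c).
\]
The tensor in parentheses on the left lies in $B\cdot Z$. By \eqref{sixu}, the left side has border rank at most $6u+2$. Letting $\eps\to0$ gives $\uR(T''_{2u})\leq6u+2$, and Lemma \ref{twist} applies.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{upper}, Theorem \ref{exact} and Corollary \ref{bclrs}]
The tensor $\MM n$ is the sum of $T_{BCLRS,n}$ and two terms of rank one. For odd $n$, Theorems \ref{odd} and \ref{half} therefore give
\[
3n+1\leq\uR(\MM n)\leq\uR(T_{BCLRS,n})+2\leq3n+1 .
\]
So equality holds throughout. For even $n$, the upper bound is Theorem \ref{even}. The matching lower bound for $n=2,4$ is Theorem \ref{twofour}. The limit in Theorem \ref{upper} follows from the lower bound in \eqref{known}.
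\end{proof}

\subsection{Discussion of how the decomposition was obtained}
Cutting a matrix product into partial products and combining them goes back to \cite{BCRL} and to Sch\"onhage \cite{Sch}. A block of $\MM n$ can be cut into two pieces along the columns of $(a_{ij})$, or into two pieces along its rows. Each piece has rank two and involves only a line in $\PP A$. By Lemma \ref{pencil}, a column piece and a row piece on the \emph{same} line together cost three multiplications. This is the rate suggested by the Koszul flattening. The obstacle is that the column lines and the row lines lie in opposite rulings of $Q$.

Lemma \ref{lines} removes this obstacle by using $u$ different lines of one pencil. All of them are close to a column line, so the column pieces are approximated directly. In the Vandermonde basis, the same lines also approximate the row pieces, apart from one leftover term. Each of the two pencils leaves one such term. The twisted block $J$ lets the two leftover terms share a single multiplication, and this accounts for the summand $1$ in $3n+1$.

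The remaining case of the conjecture in \cite{CHL} is the following.

\begin{problem}
Decide whether $\uR(\MM n)$ equals $3n$ or $3n+1$ when $n\geq6$ is even.
\end{problem}

The identity $\tau(\cS)+\tau(\cU(-2))=3n$ in the proof of Theorem \ref{twofour} holds for every $n$. So it would suffice to show that $\tau<3n/2$ for the linear sheaves that occur there. The estimate in Lemma \ref{small} uses that the semistable limit is annihilated by $q^2$, and we have no substitute for it when $n\geq6$.

\end{document}
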